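\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\bs}{\boldsymbol}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks[4]
\title{Duality transformation formulas between hypergeometric integrals\\ of type $B_n$ and of type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-parameter basic hypergeometric integral attached to a root system is shown to have the same value for $B_n$ and for $C_n$, for every $n$. This is the case $p=0$ of the elliptic transformation predicted by Montonen\,--\,Olive duality. Consequences include a transformation between terminating multiple series of the two types, and constant term identities.
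\end{abstract}

\section{Introduction}

Since the work of Frenkel\,--\,Turaev \cite{FT}, many transformation formulas have been found for elliptic hypergeometric functions on root systems. Duality transformations for multiple series are due to Kajihara\,--\,Noumi \cite{KN} and Rosengren \cite{Ro} in type $A$, and to Komori\,--\,Masuda\,--\,Noumi \cite{KMN} in types $BC$ and $C$. Transformations of the same kind for integrals are due to Rains \cite{Ra2}. In each of these dualities the two sides belong to one family of root systems.

A duality which exchanges a root system with its \emph{dual} has been conjectured since 2009. Let $R$ be a root system of rank $n$ with Weyl group $W$, and let $\Gamma(z)=\prod_{i,j\ge0}(1-p^{i+1}q^{j+1}/z)/(1-p^iq^jz)$. Under the balancing condition $tuv=pq$, set
\[
\mathcal E_R=\frac{\big((p;p)_\infty(q;q)_\infty\Gamma(t)\Gamma(u)\Gamma(v)\big)^n}{|W|}
\int_{\mathbb T^n}\prod_{\alpha\in R}\frac{\Gamma(tz^\alpha)\Gamma(uz^\alpha)\Gamma(vz^\alpha)}{\Gamma(z^\alpha)}\,dz ,
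\]
where $dz$ is the Haar measure of mass one on the torus. This is the superconformal index of $\mathcal N=4$ Yang\,--\,Mills theory. Montonen\,--\,Olive duality predicts that $\mathcal E_{B_n}=\mathcal E_{C_n}$; see Gadde\,--\,Pomoni\,--\,Rastelli\,--\,Razamat \cite{GPRR} and Spiridonov\,--\,Vartanov \cite{SpV}. As $p\to0$ with $q,t,u$ fixed, $\mathcal E_R$ becomes
\begin{equation}\label{eq:I}
I_R(q,t,u)=\frac1{|W|}\left(\frac{(q,tu;q)_\infty}{(t,u;q)_\infty}\right)^{\!n}
\int_{\mathbb T^n}\prod_{\alpha\in R}\frac{(z^\alpha,tuz^\alpha;q)_\infty}{(tz^\alpha,uz^\alpha;q)_\infty}\,dz ,
\end{equation}
which is known as the Macdonald index, or the deformed Schur index.

For $n\le2$ the conjecture is a change of variables. For general $n$, the equality of the integrals \eqref{eq:I} at $u=0$ is a consequence of Macdonald's constant term formula \cite{SpV}. Huang\,--\,Ren\,--\,Wang \cite{HRW} recently proved it on the hypersurface $tu=q$, where the integrand is an elliptic function. With three independent parameters, $I_R$ was studied by Hatsuda \cite{Ha} in type $A$, and the duality was tested by Ren\,--\,Huang \cite{RH}.

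In this paper we prove
\[
I_{B_n}(q,t,u)=I_{C_n}(q,t,u)\qquad(|q|,|t|,|u|<1)
\]
for all $n$, with no relation among the parameters. We expand both sides in Macdonald polynomials of type $A$ and show that the two expansions agree term by term. We do not prove the conjecture for $p\ne0$, which remains open.

The new ingredient concerns Macdonald polynomials indexed by partitions with even columns. We show that their averages for the weight of type $B_n$ depend on $n$ through an explicit product. The same product occurs in the vanishing integral of type $C_n$ of Rains\,--\,Vazirani \cite{RV}. To obtain it we regard $t^n$ as a free variable and locate all zeros and poles in this variable. The continuation in $t^n$ is Rains' virtual Koornwinder integral \cite{Ra1}, whose symmetries and Gaussian limit are also due to him; a $0/0$ phenomenon like that of Subsection \ref{ss:zeros} appears in \cite[Section 5]{Ra3}. The use of two kinds of variables follows Sergeev\,--\,Veselov \cite{SeV}. We prove the properties of the virtual integral in the form needed here.

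\medskip
The paper is arranged as follows. In Section 2 we lift the Koornwinder operator to symmetric functions and study the linear form that annihilates its image. In Section 3 we compute the averages of types $B$ and $C$ (Theorem \ref{Theo:mean}). Section 4 contains the duality for integrals (Theorem \ref{Theo:main}) and its extension to a duality between $C_n$ and $B_{n+k}$ (Theorem \ref{Theo:chain}). There we also derive a duality for terminating multiple series (Theorem \ref{Theo:series}). The case $q=0$ gives, for $B_n$ and $C_n$, a constant term identity conjectured by Berest\,--\,Felder\,--\,Patotski\,--\,Ramadoss\,--\,Willwacher \cite{BFPRW}.

\section{The Koornwinder operator on symmetric functions}

In this section and the next, we assume that $0<|q|,|t|<1$ and that $q^{1/2},t^{1/2}$ are algebraically independent over $\mathbb Q$. The final formulas extend to all $|q|,|t|<1$ by continuity.

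\subsection{Macdonald polynomials}

Let $\Lambda=\mathbb C[p_1,p_2,\ldots]$ be the ring of symmetric functions. An \emph{alphabet} $X$ is a sequence of values $p_m[X]$ of the power sums, and $f[X]$ is the resulting value of $f\in\Lambda$. Sums, products and quotients of alphabets are formed termwise. We write $V$ for the alphabet with $p_m[V]=p_m$, and $\Exp[X]=\exp\sum_{m\ge1}p_m[X]/m$.

The \emph{even letter} $\lt x$ has $p_m=x^m$. In an alphabet, the symbols $1,q,t,w$ stand for the corresponding even letters. The \emph{odd letter} $\{x\}$ is $\frac{q-1}{1-t}\lt x$. A sum of $k$ even and $l$ odd letters is said to be \emph{of type} $(k|l)$.

We identify a partition with its set of boxes $(i,j)$, where $i$ is the row and $j$ the column. For a finite set $\Delta$ of boxes we put
\[
c_\Delta=\sum_{(i,j)\in\Delta}q^{j-1}t^{1-i},\qquad \bar c_\Delta=\sum_{(i,j)\in\Delta}q^{1-j}t^{i-1}.
\]

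We use the following properties of the Macdonald polynomials $P_\lambda$ \cite[Chapter VI]{Mac}. They are invariant under $(q,t)\to(q^{-1},t^{-1})$, and
\begin{gather}
\Pi[X,Y]:=\Exp\Big[\frac{1-t}{1-q}XY\Big]=\sum_\lambda b_\lambda P_\lambda[X]P_\lambda[Y],\qquad b_\lambda\neq0,\label{eq:Cauchy}\\
P_\lambda[V+X]=\sum_{\kappa\subset\lambda}P_{\lambda/\kappa}[X]\,P_\kappa[V].\label{eq:branch}
\end{gather}
If $X$ is an even (resp.\ odd) letter, only horizontal (resp.\ vertical) strips $\lambda/\kappa$ contribute to \eqref{eq:branch}. Hence
\begin{equation}\label{eq:hook}
P_\lambda[X]=0\quad\text{if $X$ is of type $(k|l)$ and $(k+1,l+1)\in\lambda$.}
\end{equation}
Finally, put $H(w)=\Exp[(1-t)wV]$, and define operators $\eta_k$ by
\[
H(w)\,f\big[V+(q^{-1}-1)w^{-1}\big]=\sum_{k\in\mathbb Z}w^{-k}\,\eta_kf .
\]
Then $\eta_0$ is Macdonald's operator in the form given in \cite{AMOS}, and
\begin{equation}\label{eq:eta}
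(\eta_0-1)P_\lambda=(1-t)(q^{-1}-1)\,\bar c_\lambda P_\lambda .
\end{equation}

\subsection{The operator $\cK$ and the linear form $L$}

Take nonzero parameters $\bs a=(a_0,a_1,a_2,a_3)$ and one more parameter $\tau$. Put $A=a_0a_1a_2a_3$ and
\[
\phi(w)=\frac{\prod_{r=0}^3(1-a_rw)}{(1-tw^2)(1-qw^2)},\qquad
f^w=f\big[V+(q-1)w+(q^{-1}-1)w^{-1}\big].
\]
We define operators on $\Lambda$ by
\begin{align*}
\cA f&=[w^0]\ \phi(w)H(w)(f^w-f),\\
\cB f&=\frac1{2(1-q/t)}\sum_{w^2=1/t}(f^w-f)\prod_{r=0}^3(1-a_rw),\\
\cK&=\cA-\tau\cB-\tau^2\frac{A}{qt}\,\bar\cA .
\end{align*}
Here $\phi(w)H(w)$ is expanded at $w=0$, and $\bar\cA$ is obtained from $\cA$ by inverting $q$, $t$ and all $a_r$. We also put
\[
E_\Delta=\frac{(1-q)(1-t)}{q}\big(\bar c_\Delta-\tau^2At^{-2}c_\Delta\big).
\]
Comparing monomials in $q$ and $t$, we obtain the following criterion for integers $i,j$:
\begin{equation}\label{eq:res}
\begin{gathered}
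\text{if }\ \tau^2A=q^{1-j}t^{i+1},\ \text{ then $E_\Delta=0$ exactly when}\\
\text{$\Delta$ is invariant under }(i',j')\mapsto(i+1-i',\,j+1-j').
\end{gathered}
\end{equation}
A nonempty partition has this invariance only if it is the rectangle with $i$ rows and $j$ columns.

\begin{lemm}\label{lemm:tri}
We have $\cK P_\lambda=E_\lambda P_\lambda+\sum_{\kappa\subsetneq\lambda}K_{\lambda\kappa}P_\kappa$. The coefficients $K_{\lambda\kappa}$ are polynomials in $\tau$ and $\bs a$, of degree at most two in $\tau$.
\end{lemm}

\begin{proof}
Call an operator \emph{triangular} if it maps each $P_\lambda$ into the span of the $P_\kappa$ with $\kappa\subset\lambda$. By \eqref{eq:branch}, all translations $f\mapsto f[V+X]$ are triangular, and hence so are the operators $\partial/\partial p_k$. Since
\[
\Big[\frac{\partial}{\partial p_k},\eta_0\Big]=\frac{1-t^k}{k}\,\eta_k\qquad(k\ge1),
\]
the operators $\eta_k$ with $k\ge1$ are triangular by \eqref{eq:eta}, and they lower the degree. Now
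\[
\cA f=(\eta_0-1)f+\sum_{k\ge1}\eta_k\Big([w^k]\,\phi(w)f[V+(q-1)w]\Big),
\]
so $\cA$ is triangular with the diagonal entries \eqref{eq:eta}. The same argument applies to $\bar\cA$. The operator $\cB$ is triangular and lowers the degree.
\end{proof}

Whenever $E_\kappa\ne0$ for all nonempty $\kappa$, there is therefore a unique linear form $L=L_{\tau,\bs a}$ on $\Lambda$ with
\begin{equation}\label{eq:L}
L(1)=1,\qquad L\circ\cK=0 .
\end{equation}
It is computed by the recursion $E_\lambda L(P_\lambda)=-\sum_{\kappa\subsetneq\lambda}K_{\lambda\kappa}L(P_\kappa)$. Thus each $L(f)$ is a rational function of $\tau$ and $\bs a$. For fixed $\bs a$, it is regular at $\tau=0$ and bounded as $\tau\to\infty$.

\begin{lemm}\label{lemm:sym}
{\rm(1)} If $f$ is homogeneous of degree $d$, then $L_{\tau,-\bs a}(f)=(-1)^dL_{\tau,\bs a}(f)$.

\noindent{\rm(2)} Let $J\subset\{0,1,2,3\}$ have even cardinality, and let $\bs a^J$ be obtained from $\bs a$ by replacing $a_r$ with $t/a_r$ for $r\in J$. Put
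\[
\tau^J=\tau\, t^{-|J|/2}\prod_{r\in J}a_r,\qquad X_r=\frac{\lt{a_r}-\lt{t/a_r}}{1-t},\qquad X_J=\sum_{r\in J}X_r .
\]
Then $L_{\tau,\bs a}(f)=L_{\tau^J,\bs a^J}\big(f[V+X_J]\big)$. The quantity $\tau^2A$ is the same on both sides.
\end{lemm}

\begin{proof}
For (1), replace $w$ by $-w$. For (2), the translation by $X_r$ multiplies $H(w)$ by $(1-tw/a_r)/(1-a_rw)$. It therefore replaces $a_r$ by $t/a_r$ in $\cA$, and likewise in $\bar\cA$. The invariance of $\tau^2A$ is immediate. When $w^2=1/t$, we have $1-a_rw=-a_rw(1-tw/a_r)$, so $\tau\prod_r(1-a_rw)$ is invariant as well. Thus the translation by $X_J$ intertwines the two operators $\cK$, and the assertion follows from the uniqueness in \eqref{eq:L}.
\end{proof}

\subsection{Specialization to finitely many variables}

Let $k,l\ge0$ and $\gamma=(t/q)^{1/2}$. We take $\tau=t^kq^{-l}$, and consider the alphabet of type $(2k|2l)$
\[
Z_{k,l}=\sum_{i=1}^k\big(\lt{z_i}+\lt{z_i^{-1}}\big)+\sum_{j=1}^l\big(\{\gamma y_j\}+\{\gamma y_j^{-1}\}\big).
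\]
At $V=Z_{k,l}$, the series $H(w)$ is the rational function
\[
H(w)=\prod_{i=1}^k\frac{(1-twz_i)(1-tw/z_i)}{(1-wz_i)(1-w/z_i)}
\prod_{j=1}^l\frac{(1-\gamma wy_j)(1-\gamma w/y_j)}{(1-q\gamma wy_j)(1-q\gamma w/y_j)} .
\]
It equals $\tau$ at $w=\pm t^{-1/2}$, and its expansion at infinity is $\tau^2\Exp[(1-t^{-1})w^{-1}Z_{k,l}]$.

Consider the form $\phi(w)H(w)(f^w-f)\,dw/w$. It has no pole at $w^2=1/q$, because $f^w=f$ there. Its residues at $0$, at $\pm t^{-1/2}$ and at $\infty$ give the three terms of $\cK f$. By the residue theorem,
\begin{equation}\label{eq:diff}
(\cK f)[Z_{k,l}]=-\sum_{w_0}\Big(\Res_{w=w_0}\phi(w)H(w)\frac{dw}{w}\Big)\,(f^{w_0}-f)[Z_{k,l}],
\end{equation}
where $w_0$ runs over the poles of $H$. At $w_0=z_i^{\pm1}$, passing from $f$ to $f^{w_0}$ is the shift $z_i\to q^{\pm1}z_i$. At $w_0=(qt)^{-1/2}y_j^{\pm1}$, it is the shift $y_j\to t^{\mp1}y_j$. Hence $\cK$ acts as a difference operator on the image $\Lambda_{k,l}$ of $\Lambda$ under $f\mapsto f[Z_{k,l}]$.

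\begin{lemm}\label{lemm:super}
Let $\tau=t^kq^{-l}$, and suppose that $\bs a^\circ$ satisfies $\tau^2A=q^{1-j}t^{i+1}$. Assume that $i>k$ and $j>l$, or that $ij=0$. Then for $f\in\Lambda$ the function $\bs a\mapsto L_{\tau,\bs a}(f)$ is regular at $\bs a^\circ$, and it depends on $f$ only through $f[Z_{k,l}]$.
\end{lemm}

\begin{proof}
Order monomials lexicographically in $z_1,\dots,z_k,y_1,\dots,y_l$. By symmetry, the leading monomial $z^\nu y^{\nu'}$ of an element of $\Lambda_{k,l}$ is given by two partitions $\nu,\nu'$. Let $\Delta$ be the set consisting of the boxes of $\nu$ and the boxes $(k+i',j')$ with $j'\le l$ and $1\le i'\le\nu'_{j'}$.

In the region $|z_1|\gg\dots\gg|y_l|\gg1$, each coefficient in \eqref{eq:diff} tends to the jump of $\phi H$ across $|w|=|w_0|$. The poles near $0$ multiply the leading monomial by
\[
\sum_{i'=1}^kt^{i'-1}(1-t)(q^{-\nu_{i'}}-1)+\sum_{j'=1}^lt^kq^{1-j'}(1-q^{-1})(t^{\nu'_{j'}}-1)
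=(1-t)(q^{-1}-1)\bar c_\Delta .
\]
The poles near $\infty$ contribute the same expression with $q,t$ inverted, multiplied by $-\tau^2A/qt$. So $\cK$ is triangular on $\Lambda_{k,l}$, with diagonal entries $E_\Delta$.

We claim that $E_\Delta\ne0$ at $\bs a^\circ$ if $\Delta$ is nonempty. We use \eqref{eq:res}. If $ij=0$, the reflection maps every box outside the positive quadrant. Suppose that $i>k$ and $j>l$. If $\nu\neq0$, then $\Delta$ contains $(1,1)$ but not $(i,j)$. If $\nu=0$, then $\Delta$ meets column $1$ but not column $j$. This proves the claim.

The image of the elements of degree at most $d$ is a finite-dimensional invariant subspace of $\Lambda_{k,l}$. For $\bs a$ near $\bs a^\circ$, it is thus the direct sum of the constants and the image of $\cK$. The projection onto the constants is holomorphic in $\bs a$ and satisfies \eqref{eq:L}. Hence it coincides with $L_{\tau,\bs a}$ for generic $\bs a$.
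\end{proof}

For $(k,l)=(n,0)$, the right-hand side of \eqref{eq:diff} is $1-t$ times Koornwinder's operator
\begin{equation}\label{eq:Koorn}
D=\sum_{x}\frac{\prod_{r}(1-a_rx)}{(1-x^2)(1-qx^2)}\prod_{x'\ne x^{\pm1}}\frac{1-txx'}{1-xx'}\,(\sigma_x-1).
\end{equation}
Here $x,x'$ run over $z_1^{\pm1},\dots,z_n^{\pm1}$, and $\sigma_x$ is the shift $x\to qx$. This operator kills the constants and is symmetric for the Koornwinder weight \cite{Ko}. Consequently $L_{t^n,\bs a}(f)$ is the mean of $f[Z_{n,0}]$ with respect to that weight.

\subsection{Poles of $L$}

\begin{prop}\label{prop:poles}
For every partition $\lambda$, the function
\[
L(P_\lambda)\prod_{(i,j)\in\lambda}\big(1-\tau^2Aq^{j-1}t^{-i-1}\big)
\]
is a polynomial in $\tau$ and $\bs a$.
\end{prop}

\begin{proof}
By Lemma \ref{lemm:tri}, the denominator of $L(P_\lambda)$ divides the product of the irreducible polynomials $E_\kappa$ with $\emptyset\ne\kappa\subset\lambda$. The rectangles $\kappa$ give the displayed factors, each of them once. For any other $\kappa$, the ratio $\bar c_\kappa/c_\kappa$ does not belong to $q^{\mathbb Z}t^{\mathbb Z}$, by \eqref{eq:res}.

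Suppose that such an $E_\kappa$ remained in the reduced denominator. Then, for all but finitely many $n$, the function $L_{t^n,\bs a}(P_\lambda)$ would have a pole along $A=t^{2-2n}\bar c_\kappa/c_\kappa$. We show that for $\tau=t^n$ poles occur only at $A\in q^{\mathbb Z}t^{\mathbb Z}$.

Van Diejen \cite{vD} constructed $n$ commuting operators which are symmetric for the Koornwinder weight and depend holomorphically on $\bs a$ and $(A/q)^{1/2}$. They are triangular on the symmetrized monomials $m_\nu$. Their eigenvalues at $\nu$ determine the multiset $\{Y_i(\nu)+Y_i(\nu)^{-1}\}_{i=1}^n$, where $Y_i(\nu)=(A/q)^{1/2}t^{n-i}q^{\nu_i}$. The Koornwinder mean is the projection onto their joint eigenvector $1$. It is therefore regular unless some $\nu\ne0$ gives the same multiset as $0$. This forces $Y_i(\nu)Y_{i'}(0)=1$ for some $i,i'$, and hence $A\in q^{\mathbb Z}t^{\mathbb Z}$.
\end{proof}

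\section{Means of Macdonald polynomials of type $B$ and of type $C$}

\subsection{The evaluation formulas}

We realize $B_n$ by the roots $\pm e_i\pm e_j$, $\pm e_i$, and $C_n$ by the roots $\pm e_i\pm e_j$, $\pm2e_i$. We put $\varepsilon=1$ in type $B$ and $\varepsilon=0$ in type $C$. The alphabet $U=Z_{n,0}+\varepsilon\lt1$ consists of the eigenvalues of a torus element of $SO(2n+1)$ or $Sp(2n)$. For $f\in\Lambda$ we define
\[
\mathcal J_R(f)=\frac1{|W|}\frac{(q;q)_\infty^n}{(t;q)_\infty^n}\int_{\mathbb T^n}f[U]\prod_{\alpha\in R}\frac{(z^\alpha;q)_\infty}{(tz^\alpha;q)_\infty}\,dz .
\]
By the constant term formula of Macdonald and Gustafson \cite{Gu}, both root systems have
\begin{equation}\label{eq:N}
\mathcal J_R(1)=N_n:=\prod_{i=1}^n\frac{(qt^{2i-1};q)_\infty}{(t^{2i};q)_\infty}.
\end{equation}

We introduce the two kernels
\begin{equation}\label{eq:Omega}
\Omega_\pm=\exp\sum_{m\ge1}\frac{1-t^m}{1-q^m}\,\frac{p_m^2\pm p_{2m}}{2m}=\sum_\lambda\omega^\pm_\lambda P_\lambda .
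\end{equation}
In variables $x_1,x_2,\ldots$, they are the products of $(tx_ix_j;q)_\infty/(x_ix_j;q)_\infty$ over $i\le j$ and over $i<j$, respectively. For a partition $\mu$ we write $\mu^2=(\mu_1,\mu_1,\mu_2,\mu_2,\ldots)$ and
\[
r_\mu(T)=\prod_{(i,j)\in\mu}\frac{1-Tq^{j-1}t^{2-2i}}{1-Tq^{j}t^{1-2i}} .
\]

\begin{theo}\label{Theo:mean}
{\rm(1)} For every partition $\mu$ and every $n$,
\[
\mathcal J_{B_n}(P_{\mu^2})=N_n\,\frac{\omega^+_{\mu^2}}{b_{\mu^2}}\,r_\mu(t^{2n}),\qquad
\mathcal J_{C_n}(P_{\mu^2})=N_n\,\frac{\omega^-_{\mu^2}}{b_{\mu^2}}\,r_\mu(t^{2n}).
\]
{\rm(2)} If $\lambda$ is not of the form $\mu^2$, then $\mathcal J_{C_n}(P_\lambda)=0$ and $\omega^-_\lambda=0$.
\end{theo}

The statements of type $C$ are the vanishing integral of Rains\,--\,Vazirani \cite{RV} and Macdonald's Littlewood identity \cite{Mac}. Our argument proves them together with the formula of type $B$. Note that $\mathcal J_{B_n}(P_\lambda)$ need not vanish for the other partitions.

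The weight in $\mathcal J_R$ is the Koornwinder weight with parameters
\begin{equation}\label{eq:param}
\bs a^\circ=\begin{cases}
(t,\ -1,\ q^{1/2},\ -q^{1/2})&\text{in type }B,\\
(t^{1/2},\ -t^{1/2},\ (qt)^{1/2},\ -(qt)^{1/2})&\text{in type }C.
\end{cases}
\end{equation}
In both cases $A=qt^{2-\varepsilon}$. We put
\[
F_\lambda(\tau)=L_{\tau,\bs a^\circ}\big(P_\lambda[V+\varepsilon]\big).
\]
By \eqref{eq:res}, no $E_\kappa$ with $\kappa\neq\emptyset$ vanishes at $\tau=t^n$. Hence $\mathcal J_R(P_\lambda)=N_nF_\lambda(t^n)$. We determine the rational function $F_\lambda$ in the next two subsections.

\subsection{Zeros and poles}\label{ss:zeros}

At the parameters \eqref{eq:param}, the alphabets of Lemma \ref{lemm:sym} are finite:
\begin{equation}\label{eq:X}
\begin{array}{lllll}
B:& X_0=-\lt1,& X_1=\lt{-1},& X_2=\lt{q^{-1/2}}+\{q^{-1/2}\},& X_3=\lt{-q^{-1/2}}+\{-q^{-1/2}\},\\[2pt]
C:& X_0=0,& X_1=0,& X_2=\{\gamma\},& X_3=\{-\gamma\}.
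\end{array}
\end{equation}
Take $J=\{0,1\}$, for which $\tau^J=-\tau$. In type $C$, Lemma \ref{lemm:sym}(2) shows that $F_\lambda$ is even. In type $B$, the parameters $\bs a^\circ$ go to a permutation of $-\bs a^\circ$, and $V+1$ goes to $V+\lt{-1}$. Lemma \ref{lemm:sym}(1) then gives $F_\lambda(-\tau)=(-1)^{|\lambda|}F_\lambda(\tau)$. So in all cases needed for Theorem \ref{Theo:mean}, $F_\lambda$ is a function of $T=\tau^2$.

By \eqref{eq:branch} and Proposition \ref{prop:poles}, its denominator divides
\begin{equation}\label{eq:den}
\prod_{(i,j)\in\lambda}\big(1-Tq^jt^{1-\varepsilon-i}\big).
\end{equation}
The next proposition removes the factors from every other row, and also supplies the zeros.

\begin{prop}\label{prop:zeros}
Let $k,j\ge0$. The function $F_\lambda$ is regular at $\tau_0=t^kq^{-j/2}$. It vanishes there if $(2k+\varepsilon+1,\,j+1)\in\lambda$.
\end{prop}

\begin{proof}
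We let both $\tau$ and $\bs a$ vary near the point $x_0=(\tau_0,\bs a^\circ)$, and put $f=P_\lambda[V+\varepsilon]$. At $x_0$ we have $\tau^2A=q^{1-j}t^{i+1}$ with $i=2k+1-\varepsilon$.

We choose two complementary subsets $J$, with integers $k_J,l_J$, as follows:
\[
\begin{array}{c|cc}
 &\multicolumn{2}{c}{J\ \text{ and }\ (k_J,l_J)}\\ \hline
j=2l&\emptyset,\ \ (k,l)&\{0,1,2,3\},\ \ (k-\varepsilon,\,l-1)\\
j=2l+1&\{0,2\},\ \ (k,l)&\{1,3\},\ \ (k-\varepsilon,\,l)
\end{array}
\]
If $ij=0$, we use only the first choice in each row. In all cases $k_J,l_J\ge0$, and if $ij\ne0$ then $k_J<i$ and $l_J<j$. From \eqref{eq:param} and \eqref{eq:X} we read off two facts:
\begin{itemize}
\item[(a)] the hypersurface $\cD_J=\{\tau^J=t^{k_J}q^{-l_J}\}$ passes through $x_0$;
\item[(b)] at $x_0$, the alphabet $Z_{k_J,l_J}+X_J+\varepsilon$ is of type $(2k+\varepsilon\,|\,j)$.
\end{itemize}
By Lemmas \ref{lemm:sym}(2) and \ref{lemm:super}, the restriction of $L(f)$ to $\cD_J$ is regular at $x_0$. Its value there is the value of a linear form on $P_\lambda[Z_{k_J,l_J}+X_J+\varepsilon]$. By (b) and \eqref{eq:hook}, this value is zero when $(2k+\varepsilon+1,j+1)\in\lambda$.

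If $ij=0$, then $L(f)$ is regular at $x_0$ by Proposition \ref{prop:poles}, and the proof is complete.

Let $ij\ne0$. Put $E=1-\tau^2Aq^{j-1}t^{-i-1}$ and $G=E\cdot L(f)$. By Proposition \ref{prop:poles}, $G$ is holomorphic at $x_0$. Restriction to either $\cD_J$ gives $G(x_0)=0$. Since $E$ has a simple zero on the line $\bs a=\bs a^\circ$, the function $F_\lambda=G/E$ is regular at $\tau_0$.

Suppose in addition that $(2k+\varepsilon+1,j+1)\in\lambda$. On each $\cD_J$, the function $G$ is then a product of two holomorphic functions vanishing at $x_0$. So $dG(x_0)$ vanishes on the tangent spaces of both hypersurfaces. These tangent spaces are distinct, and hence $dG(x_0)=0$. Thus $G$ has a zero of order at least two on the line $\bs a=\bs a^\circ$, and $F_\lambda(\tau_0)=0$.
\end{proof}

\subsection{Proof of the evaluation formulas}

\begin{lemm}\label{lemm:zero}
We have $F_\lambda(0)=\omega^+_\lambda/b_\lambda$ in type $B$, and $F_\lambda(0)=\omega^-_\lambda/b_\lambda$ in type $C$.
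\end{lemm}

\begin{proof}
Let $\Omega=\Omega_+$ in type $B$ and $\Omega=\Omega_-$ in type $C$. Write $\Pi=\Pi[V+\varepsilon,Y]$. By \eqref{eq:Cauchy}, the rule $\widetilde L(\Pi)=\Omega[Y]$ defines a linear form $\widetilde L$ on $\Lambda$ with $\widetilde L(1)=1$. It suffices to show that $\widetilde L(\cA\Pi)=0$.

We have $\phi(w)H(w)=\psi(w)\Exp[(1-t)w(V+\varepsilon)]$, where
\[
\psi(w)=\frac{1-w^2}{1-tw^2}\ \text{ in type }B,\qquad \psi(w)=\frac{1-qtw^2}{1-qw^2}\ \text{ in type }C.
\]
It follows that
\[
\cA\Pi=[w^0]\ \psi(w)\,\Pi\big[V+\varepsilon,\,Y+(1-q)w\big]\Big(\Exp\big[(1-t)(q^{-1}w^{-1}-w)Y\big]-1\Big).
\]
On the other hand, \eqref{eq:Omega} gives in both types
\[
\psi(w)\,\Omega[Y+(1-q)w]=\Omega[Y]\,\Exp[(1-t)wY].
\]
Therefore
\[
\widetilde L(\cA\Pi)=\Omega[Y]\ [w^0]\Big(\Exp\big[(1-t)q^{-1}w^{-1}Y\big]-\Exp\big[(1-t)wY\big]\Big)=0 .\qedhere
\]
\end{proof}

We now prove Theorem \ref{Theo:mean}. Regard $F_\lambda$ as a rational function of $T$, and recall that it is bounded at infinity.

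In type $B$, let $\lambda=\mu^2$. Proposition \ref{prop:zeros} removes the even rows from \eqref{eq:den}. The remaining factors are $1-Tq^jt^{1-2i}$ with $(i,j)\in\mu$. The same proposition gives zeros at the $|\mu|$ distinct points $T=t^{2i-2}q^{1-j}$ with $(i,j)\in\mu$. Hence $F_\lambda/r_\mu$ has no pole and is bounded, so that $F_\lambda=F_\lambda(0)\,r_\mu(T)$.

In type $C$, let $\lambda$ be arbitrary. Now only the even rows remain in \eqref{eq:den}, and each box in an odd row gives a zero. If $\lambda$ has a column of odd length, there are more zeros than poles, and $F_\lambda=0$. If $\lambda=\mu^2$, we again obtain $F_\lambda=F_\lambda(0)\,r_\mu(T)$.

Lemma \ref{lemm:zero} supplies the constants and the vanishing of $\omega^-_\lambda$. This completes the proof.

\section{Duality transformation formulas}

\subsection{Duality transformation for integrals}

\begin{theo}[Duality transformation formula between $B_n$ and $C_n$]\label{Theo:main}
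For every $n\ge1$ and $|q|,|t|,|u|<1$, we have
\[
I_{B_n}(q,t,u)=I_{C_n}(q,t,u).
\]
The Taylor expansion of both sides in $u$ is
\begin{equation}\label{eq:expansion}
N_n\sum_{\ell(\mu)\le n}u^{|\mu|}\,g_\mu\,r_\mu(t^{2n}),\qquad g_\mu=\frac{\omega^+_{\mu^2}\,\omega^-_{\mu^2}}{b_{\mu^2}} .
\end{equation}
\end{theo}

\begin{proof}
Put $\Omega_\pm(u)=\sum_\lambda u^{|\lambda|/2}\omega^\pm_\lambda P_\lambda$; only even degrees occur in this sum. The adjoint representation of $SO(2n+1)$ is the exterior square of the defining one. That of $Sp(2n)$ is the symmetric square. Hence
\begin{equation}\label{eq:adj}
\frac{(tu;q)_\infty^n}{(u;q)_\infty^n}\prod_{\alpha\in R}\frac{(tuz^\alpha;q)_\infty}{(uz^\alpha;q)_\infty}
=\begin{cases}\Omega_-(u)[U]&(R=B_n),\\ \Omega_+(u)[U]&(R=C_n).\end{cases}
\end{equation}
The Taylor series in $u$ converges uniformly on the torus, so that
\[
I_{B_n}=\sum_\lambda u^{|\lambda|/2}\,\omega^-_\lambda\,\mathcal J_{B_n}(P_\lambda),\qquad
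I_{C_n}=\sum_\lambda u^{|\lambda|/2}\,\omega^+_\lambda\,\mathcal J_{C_n}(P_\lambda).
\]
By Theorem \ref{Theo:mean}(2), only the partitions $\lambda=\mu^2$ contribute to either sum. By Theorem \ref{Theo:mean}(1), both contributions equal $N_nu^{|\mu|}g_\mu r_\mu(t^{2n})$. This vanishes when $\ell(\mu)>n$.
\end{proof}

The case $tu=q$ is the theorem of Huang\,--\,Ren\,--\,Wang \cite[Theorem 3.1]{HRW}.

Since the two expansions agree term by term, we may insert operators that are diagonal in the Macdonald basis. For $N\ge1$ define
\[
(\cU_Nf)[Y]=\frac1{N!}\frac{(q;q)_\infty^N}{(t;q)_\infty^N}\int_{\mathbb T^N}f(x)\,\Pi[x^{-1},Y]\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\,dx .
\]

\begin{theo}\label{Theo:chain}
For all $n\ge1$ and $k\ge0$, we have the identity of power series in $u$
\[
\mathcal J_{C_n}\big(\cU_{2n+2}\,\cU_{2n+4}\cdots\cU_{2n+2k}\,\Omega_+(u)\big)
=\mathcal J_{B_{n+k}}\big(\cU_{2n+2k-1}\cdots\cU_{2n+3}\,\cU_{2n+1}\,\Omega_-(u)\big).
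\]
\end{theo}

\begin{proof}
By \eqref{eq:Cauchy} and the orthogonality on the torus \cite[VI.9]{Mac}, $P_\lambda$ is an eigenfunction of $\cU_N$ with eigenvalue
\[
\prod_{d=1}^N\frac{(qt^{d-1};q)_\infty}{(t^d;q)_\infty}\ \prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{N+1-i}}{1-q^jt^{N-i}} .
\]
For $\lambda=\mu^2$, the second product is $r_\mu(t^N)\,r_\mu(t^{N-1})$. By Theorem \ref{Theo:mean}, each side is thus a constant multiple of
\[
\sum_\mu u^{|\mu|}g_\mu\prod_{N=2n}^{2n+2k}r_\mu(t^N).
\]
The two constants agree by \eqref{eq:N}.
\end{proof}

These iterated integrals have the shape of the quivers in Uranga's brane construction of Montonen\,--\,Olive duality \cite{Ur}.

\subsection{Duality transformation for terminating multiple series}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition. For a positive root $\alpha$, we write $h$ for its height and $k$ for the scalar product $\alpha\cdot\lambda$. We consider the very well-poised series
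\[
S_R^{(N)}(u)=\sum_{N\ge\lambda_1\ge\dots\ge\lambda_n\ge0}\ \prod_{\alpha\in R_+}
\frac{1-q^kt^h}{1-t^h}\,\frac{(t^{h+1},\ ut^h,\ qt^{h-1}/u;\,q)_k}{(qt^{h-1},\ qt^h/u,\ ut^{h+1};\,q)_k}.
\]

\begin{theo}\label{Theo:series}
Let $m=2N+1$ be prime to $n$. Put $q=s^{2n}$ and $t=s^{-m}$ with $s$ generic, so that $t^{2n}q^m=1$. Then
\[
S^{(N)}_{B_n}(u)=S^{(N)}_{C_n}(u).
\]
\end{theo}

\begin{proof}
Let $M_R=\mathcal J_R/N_n$. We regard it as a linear form on the $W$-invariant Laurent polynomials, restricted in type $C$ to those that are even under $z\to-z$. It is determined by $M_R(1)=1$ and $M_R\circ D=0$.

We first check that this remains so at the given $q,t$. The eigenvalues of $(1-t)D$ are the $E_\nu$ with $\ell(\nu)\le n$. Such an eigenvalue vanishes exactly when the multiset of the integers $2n(j-1)+m(i-1)$, $(i,j)\in\nu$, is invariant under
\[
x\mapsto2n(m-1)-\varepsilon m-x.
\]
Modulo $2n$, this pairs rows $i,i'$ with $i+i'\equiv2-\varepsilon$. For $\nu\ne0$ this is impossible in type $B$. In type $C$ it forces $\nu=(m)$, which is odd. Hence $M_R$ is regular at the given $q,t$, and it spans the space of linear forms that kill the image of $D$.

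Next put $z(\lambda)_i=q^{\lambda_i}t^{n-i+(1+\varepsilon)/2}$, so that $z(\lambda)^\alpha=q^kt^h$. Define
\[
w_\lambda=\prod_{\alpha\in R_+}t^{-k}\,\frac{1-q^kt^h}{1-t^h}\,\frac{(t^{h+1};q)_k}{(qt^{h-1};q)_k}.
\]
This is the $q$-shift ratio of the weight function between $z(\lambda)$ and $z(0)$, a case of the $q$-Racah weight of \cite{vDS}. In the sum $\sum_\lambda w_\lambda(Df)(z(\lambda))$, the terms joining two adjacent partitions cancel, by the symmetry of $D$. The terms leaving the range of summation vanish as well. Indeed, their coefficients in \eqref{eq:Koorn} are zero, except at $\lambda_1=N$ in type $B$. There $qz_1=z_1^{-1}$, so that $(\sigma_{z_1}-1)f=0$. We conclude that
\[
\sum_\lambda w_\lambda f(z(\lambda))=C_R\,M_R(f)
\]
for a constant $C_R$.

We apply this to the Taylor coefficients of the function $\Phi_R(z;u)$ given by \eqref{eq:adj}. The coefficients of $M_R(\Phi_R)$ are rational in $q,t$, and by Theorem \ref{Theo:main} they are the same for both root systems. The value $\Phi_R(z(0);u)$ is also the same, because $B_n$ and $C_n$ have the same number of roots of each height. Finally,
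\[
\frac{\Phi_R(z(\lambda);u)}{\Phi_R(z(0);u)}=\prod_{\alpha\in R_+}t^k\,\frac{(ut^h,\ qt^{h-1}/u;q)_k}{(ut^{h+1},\ qt^h/u;q)_k}.
\]
Thus $S_R^{(N)}(u)=C_R\Psi(u)$ with a common $\Psi$. At $u=t^{-1}$, every term with $\lambda\ne0$ vanishes because of a simple root, and so $S_R^{(N)}(t^{-1})=1$. Therefore $C_{B_n}=C_{C_n}$.
\end{proof}

\subsection{The case $q=0$}

At $q=0$ the series \eqref{eq:expansion} can be summed. We obtain the constant term identity of \cite{BFPRW} for these two families of root systems.

\begin{coro}
For $R=B_n$ and $R=C_n$, we have
\[
I_R(0,t,u)=\frac1{|W|}\sum_{w\in W}\frac{\det(1-tuw)}{\det(1-tw)\det(1-uw)},
\]
where the determinants are taken in the reflection representation.
\end{coro}

\begin{proof}
Let $m_i$ be the multiplicity of $i$ in $\mu$, and let $o(\mu)$ be the number of odd parts. At $q=0$ we have
\[
b_{\mu^2}=\prod_i(t;t)_{2m_i},\qquad \omega^-_{\mu^2}=\prod_i(t;t^2)_{m_i},\qquad \omega^+_{\mu^2}=t^{o(\mu)}\prod_i(t;t^2)_{m_i}.
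\]
The first two formulas are in \cite[Chapter III]{Mac}. For the third we use Warnaar's identity \cite{Wa}. It states that the coefficient of the Hall\,--\,Littlewood polynomial $P_\lambda$ in
\[
\prod_i\frac{(1-\alpha x_i)(1-\beta x_i)}{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
\]
is
\[
(-\alpha)^{o(\lambda)}\prod_{i\ \mathrm{even}}H_{m_i(\lambda)}(\alpha\beta)\prod_{i\ \mathrm{odd}}H_{m_i(\lambda)}(\beta/\alpha),
\]
where $H_m$ is the Rogers\,--\,Szeg\H o polynomial in base $t$. We take $\alpha=-\beta=t^{1/2}$ and use $H_{2m}(-1)=H_{2m}(-t)=(t;t^2)_m$.

Moreover $N_n\,r_\mu(t^{2n})=1/(t^2;t^2)_{n-\ell(\mu)}$ at $q=0$. Write $I_n$ for the common value of the two integrals, with $I_0=1$. The $q$-binomial theorem, applied to each $m_i$, gives
\begin{align*}
\sum_{n\ge0}I_nx^n&=\frac1{(x;t^2)_\infty}\prod_{i\ge1}\frac{(t^2xu^{2i-1},\ txu^{2i};t^2)_\infty}{(txu^{2i-1},\ xu^{2i};t^2)_\infty}\\
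&=\exp\sum_{m\ge1}\frac{x^m}{2m}\left(\frac{1-t^mu^m}{(1-t^m)(1-u^m)}+\frac{1+t^mu^m}{(1+t^m)(1+u^m)}\right).
\end{align*}
By the decomposition of signed permutations into positive and negative cycles, this is the generating function of the right-hand sides.
\end{proof}

For $p\ne0$, the function \eqref{eq:adj} in type $B$ is replaced by an infinite product of kernels $\Omega_-$ and their inverses. This product is no longer a combination of the $P_{\mu^2}$, so Theorem \ref{Theo:mean} does not suffice to prove $\mathcal E_{B_n}=\mathcal E_{C_n}$. An elliptic extension of Theorem \ref{Theo:series} would be a natural next step.

\end{document}
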